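\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\epsilon}
\newcommand{\tp}{\widetilde\phi}

\begin{document}

\title{Self-trapping on a Cayley tree: exact escape threshold,\\
square-root law and discontinuity of the transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Self-trapping on a Cayley tree of connectivity $K\ge2$ is treated rigorously for
a single nonlinear impurity, a dimer impurity and the fully nonlinear tree. For
the single impurity the exact escape threshold is found: every state whose norm
is below that of the smallest stationary localized state disperses. For a
particle released from the impurity, every transition lies in the interval
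$2.836\sqrt K<\chi\le\frac32\sqrt{6K+2}$. The same bounds hold for the other two
systems up to additive constants. The exponent of the critical nonlinearity is
therefore exactly $1/2$, in place of the fitted values $0.484$, $0.465$ and
$0.445$. In all three systems the time averaged probability is shown to jump at
the onset of trapping. For the single impurity and $\chi\ge5\sqrt K$, the
trapped particle is shown to relax to one stationary state plus free radiation.
\end{abstract}

\section{Introduction}

An electron or an exciton which deforms the surrounding lattice can be held in
place by its own deformation. The standard model of this effect is the discrete
nonlinear Schr\"odinger equation
\begin{equation}\label{dnls}
i\frac{dC_x}{dt}=\sum_{y\sim x}C_y-\chi_x|C_x|^2C_x ,
\end{equation}
where the sum runs over the neighbors of the site $x$, and $\chi_x$ equals $\chi$
on the nonlinear sites and zero elsewhere. One releases the particle from a
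nonlinear site and asks whether a finite part of it stays there.

For two sites the problem was solved by Kenkre and Campbell \cite{KC}. For an
impurity in an infinite host, the transition was located numerically by Dunlap
{\em et al.}\ \cite{DKR}, and analytical estimates of it were developed later
\cite{Naether,Yue}. Bustamante and Molina \cite{BM} compared many hosts,
including Bethe lattices, and found that the critical value is roughly
proportional to the bandwidth. They also observed that it always exceeds the
value at which a stationary localized state first exists, and they remarked that
this connection is hard to establish formally. Recently Shi and Wong \cite{SW}
proved from the conservation of energy that trapping occurs on nonlinear paths
and cycles when $|\chi|>9$. Their argument does not show when the particle
escapes, or what a trapped particle does at long times.

These two questions belong to scattering theory. On trees, dispersive estimates
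and scattering of small solutions are known \cite{JE,AS}. Decay below an
excitation threshold on $\mathbb Z^d$ is discussed in
Refs.~\cite{Weinstein,Hennig}. A sharp scattering threshold is known for a point
nonlinearity on the continuous line \cite{AFH,Ardila}, where there is a dilation
symmetry which lattices lack. Relaxation to a stationary state on a chain has
been proved for initial states sufficiently close to such a state
\cite{Kopylova,MY}.

The Cayley tree of connectivity $K$ is the infinite tree with coordination number
$Z=K+1$. Its stationary states were studied by Gupta and Kundu \cite{GK,KG}.
Gupta and Lee \cite{GL} integrated Eq.~\eqref{dnls} on it for a single impurity
(S), a dimer impurity (D) and the fully nonlinear tree (F). They saw very sharp
transitions and fitted the critical values by $\chi_{cr}=\alpha K^\beta$, with
$\beta\simeq0.484$, $0.465$ and $0.445$ respectively.

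In this work we prove that the exponent is $1/2$ for all three systems
(Theorems~\ref{tS}, \ref{tD} and \ref{tF}) and that the transition is a true
discontinuity (Theorem~\ref{tjump}). The main step is an optimal escape criterion
for the single impurity, valid for arbitrary initial states
(Theorem~\ref{tesc}). It implies the observation of Bustamante and Molina for
every $K\ge2$. We also find the final state of the particle in an explicit range
of $\chi$ (Theorem~\ref{trel}). No numerical integration is used.

\section{Formalism}

Let $K\ge2$ and $\chi\ge0$. The sign of $\chi$ is immaterial because the tree is
bipartite. We put
\[
\ep=1/K,\qquad \kappa=1+\ep,\qquad g=\chi/\sqrt K ,
\]
rename $\sqrt K\,t$ as $t$, and set $\psi_x=\pm\overline{C_x}$ with opposite
signs on the two sublattices. Then
\[
i\dot\psi_x=(H\psi)_x+g_x|\psi_x|^2\psi_x ,\qquad g_x=\chi_x/\sqrt K,
\]
where $H$ is the adjacency matrix divided by $\sqrt K$. The spectrum of $H$ is
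$[-2,2]$ and is absolutely continuous. Solutions in $\ell^2$ exist for all times
and conserve
\[
m=\|\psi\|^2,\qquad
W=\langle\psi,(2+H)\psi\rangle+\tfrac12\sum_xg_x|\psi_x|^4 .
\]
Unless stated otherwise the particle starts on the nonlinear site $0$, so that
$m=1$ and $W=2+g/2$.

We use the reduction to shells of Refs.~\cite{KG,GL}. For S and F, let
$\phi_n=K^{n/2}\psi_x$ with $x$ in the $n$th shell around the site $0$. For D we
do the same on each side of the impurity bond, and obtain two sequences $\phi$
and $\phi'$. In all cases
\begin{equation}\label{chain}
i\dot\phi_n=\phi_{n+1}+\phi_{n-1}+V_n\phi_n,\qquad n\ge0,
\end{equation}
where
\[
\begin{array}{lll}
{\rm S}:&\phi_{-1}=\ep\phi_1,&V_n=g|\phi_0|^2\delta_{n0},\\
{\rm F}:&\phi_{-1}=\ep\phi_1,&V_n=g\ep^n|\phi_n|^2,\\
{\rm D}:&\phi_{-1}=\sqrt\ep\,\phi_0',&V_n=g|\phi_0|^2\delta_{n0},
\end{array}
\]
and likewise for $\phi'$. For S the conserved quantities become
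\begin{equation}\label{mW}
m=\kappa\sum_{n\ge0}|\phi_n|^2-\ep|\phi_0|^2,\qquad
W=(1-\ep)|\phi_0|^2+\kappa\sum_{n\ge0}|\phi_n+\phi_{n+1}|^2+\frac g2|\phi_0|^4 .
\end{equation}

Let $P(t)=|\phi_0|^2$ for S and F, and $P(t)=|\phi_0|^2+|\phi_0'|^2$ for D. We
define
\[
\langle P\rangle=\liminf_{T\to\infty}\frac1T\int_0^TP\,dt,\qquad
\chi_-=\inf\{\chi:\langle P\rangle>0\},\qquad
\chi_+=\sup\{\chi:\langle P\rangle=0\}.
\]
Every transition lies in $[\chi_-,\chi_+]$, so we need not assume that there is
only one. We say that a solution {\em escapes} if
$\|\psi(t)-e^{-itH}\psi_+\|\to0$ as $t\to\infty$ for some $\psi_+\in\ell^2$. The
probability at every site then tends to zero.

The stationary localized states of S \cite{GK} are
$\phi_n=\sqrt{v(z)/g}\,z^ne^{-i(z+1/z)t}$ with $0<z<1$. We denote the
corresponding profile on the tree by $\Psi_z$. It has $gm=M(z)$ and
$gW=\Phi(z)$, where
\begin{equation}\label{stat}
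v=\frac1z-\ep z,\quad N=\frac{1+\ep z^2}{1-z^2},\quad Y=\frac{2(1+\ep z)}{1-z},
\quad M=vN,\quad \Phi=vY+\frac{v^2}2 .
\end{equation}
Differentiation gives
\[
M'(z)=\frac{3z^2-1-\ep^2z^4(3-z^2)}{z^2(1-z^2)^2},\qquad
\Phi'(z)=\frac{(1+z)^2}{z}M'(z).
\]
For $0\le\ep\le\frac12$ the numerator of $M'$ increases with $z$, is nonpositive
at $z^2=\frac13$ and is positive at $z^2=\frac38$. Hence $M$ and $\Phi$ take
their minima $M_*$ and $\Phi_*$ at the same point $z_*$, and
$\frac13\le z_*^2<\frac38$. A normalized stationary state exists exactly when
$\chi\ge\chi_{\rm st}=M_*\sqrt K$. In the limiting case $\ep=0$,
\begin{equation}\label{gamma}
M_*=\tfrac32\sqrt3,\qquad
\Phi_*=\tfrac92+3\sqrt3=\gamma\left(2+\tfrac\gamma2\right),\qquad
\gamma=\sqrt{13+6\sqrt3}-2=2.836\ldots
\end{equation}

We need some standard linear facts. If a vector $e$ has spectral density at most
$d$ for a self-adjoint operator $A$, Plancherel's theorem gives Kato's estimates
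\cite{Kato}
\begin{equation}\label{kato}
\int|\langle e,e^{-itA}\xi\rangle|^2dt\le2\pi d\,\|\xi\|^2,\qquad
\Big\|\int f(t)e^{itA}e\,dt\Big\|^2\le2\pi d\int|f|^2dt .
\end{equation}
Write the energy as $E=\zeta+1/\zeta$ with $|\zeta|<1$, and let $e_n$ be the unit
vector at the site $n$. The diagonal Green's function of $H$ is
$\zeta/(1-\ep\zeta^2)$. It is bounded, so Eq.~\eqref{kato} applies to $H$ and
$e_0$. Next let $H_0$ be the uniform chain on the sites $n\ge1$. The density of
$e_n$ at $E=2\cos k$ is $\sin^2(nk)/(\pi\sin k)\le n/\pi$, and
\begin{equation}\label{bessel}
(E-H_0)^{-1}_{1n}=\zeta^n,\qquad (e^{-itH_0})_{1n}=(-i)^{n-1}nJ_n(2t)/t .
\end{equation}
Since $|\zeta^n|\le1$, the retarded response of this chain at the site $1$ to a
source at the site $n$ is a contraction in $L^2(t_0,T)$ for every $T>t_0$.

Escape will be proved by finding a bounded quantity which increases as long as
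the impurity is occupied. This is the virial--Morawetz strategy of the continuum
theory \cite{DM,Ardila}. Two features make it sharp on the tree: an exponential
weight, which produces no error terms in the bulk, and a free parameter
$\lambda$ in the weight.

\begin{lemma}\label{lvir}
Let $0<\rho<1$, $\lambda>0$, $\tp_n=\rho^n\phi_n$ and
$b_n=1+\lambda\sum_{k=1}^n\rho^{2k}$. For a solution of Eq.~\eqref{chain}, the
bounded function $I(t)=-\sum_{n\ge0}b_n\im(\bar\phi_n\phi_{n+1})$ satisfies
\begin{equation}\label{vir}
\dot I=Q_\lambda(\tp)-\re(\bar\phi_{-1}\phi_1)
-\sum_{n\ge0}b_n(V_n-V_{n+1})\re(\bar\phi_n\phi_{n+1}),
\end{equation}
where
\[
Q_\lambda(\phi)=\Big(1-\frac\lambda2\Big)|\phi_0|^2+\frac\lambda2|\phi_1|^2
+\frac\lambda2\sum_{n\ge0}|\phi_{n+2}-\phi_n|^2 .
\]
\end{lemma}

\begin{proof}
Put $f_n(\phi)=|\phi_n|^2-\re(\bar\phi_{n-1}\phi_{n+1})$. By Eq.~\eqref{chain},
\[
\frac d{dt}\im(\bar\phi_n\phi_{n+1})
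=f_{n+1}-f_n+(V_n-V_{n+1})\re(\bar\phi_n\phi_{n+1}).
\]
After summation by parts, the $f_n$ contribute
$f_0+\lambda\sum_{n\ge1}\rho^{2n}f_n$ to $\dot I$. Now use
$\rho^{2n}f_n(\phi)=f_n(\tp)$ for $n\ge1$, and
\[
2\sum_{n\ge1}f_n(\tp)=|\tp_1|^2-|\tp_0|^2+\sum_{n\ge0}|\tp_{n+2}-\tp_n|^2 .
\qedhere
\]
\end{proof}

For $z_*\le z<1$ we define
\begin{equation}\label{nu}
\nu=-\frac{(\log v)'}{(\log N)'}
=\frac{(1-z^2)(1+\ep z^2)^2}{2\kappa z^2(1-\ep z^2)} .
\end{equation}
Since $(\log M)'=(1-\nu)(\log N)'$, we have $\nu=1$ at $z_*$ and $0<\nu<1$ for
$z>z_*$.

\begin{lemma}\label{lkey}
Let $0\le\ep\le\frac12$, $z_*\le z<1$, $\lambda=1+\ep z^2$ and
$L(\phi)=Q_\lambda(\phi)-\ep|\phi_1|^2$. Suppose that $\phi\in\ell^2$ and $g>0$
satisfy $L(\phi)<g|\phi_0|^2\re(\bar\phi_0\phi_1)$. Then, with $m$ and $W$ given
by Eq.~\eqref{mW},
\begin{enumerate}
\item[(i)] $(g|\phi_0|^2)^{1-\nu}(gm)^\nu>v(z)^{1-\nu}M(z)^\nu$;
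\item[(ii)] $gW>\Phi_*$ if $z=z_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $2\ep<\lambda<2$, all coefficients in $L$ are positive. Hence
$p=|\phi_0|^2>0$ and $r=\re(\phi_1/\phi_0)>0$. We put
\[
\begin{array}{lll}
a_k=(\phi_{2k},\phi_{2k+1})\in\mathbb C^2,&h(r)=1+r^2&\text{in case (i)},\\
a_k=\phi_k+\phi_{k+1},&h(r)=(1+r)^2&\text{in case (ii)}.
\end{array}
\]
In both cases $|a_0|^2\ge ph(r)$, and we can define $s>0$ by
\[
\sum_{n\ge0}|\phi_{n+2}-\phi_n|^2=\sum_{k\ge0}|a_{k+1}-a_k|^2=s|a_0|^2 .
\]
The identity $(1+s)|a_0|^2=2\re\sum_k\langle a_k,a_k-a_{k+1}\rangle$ and the
Schwarz inequality give
\[
\sum_{k\ge0}|a_k|^2\ge\sigma(s)|a_0|^2,\qquad
\sigma(s)=\frac1{4s}+\frac12+\frac s4 .
\]
The hypothesis implies
\[
gp>U(r,s)=\frac1r\Big[1-\frac\lambda2+\Big(\frac\lambda2-\ep\Big)r^2
+\frac\lambda2h(r)s\Big].
\]
By Eq.~\eqref{mW}, the left sides of (i) and (ii) therefore exceed, respectively,
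\[
G_1=U\,(\kappa h\sigma-\ep)^\nu,\qquad
G_2=U\,(1-\ep+\kappa h\sigma)+\tfrac12U^2 .
\]
Each of $U$, $\kappa h\sigma-\ep$ and $G_2$ is a sum of monomials $r^js^k$ with
positive coefficients; for the second, note that $\kappa/2>\ep$. By H\"older's
inequality, the logarithm of such a sum is convex in $(\log r,\log s)$, as is
familiar from geometric programming. Any critical point of $G_1$ or $G_2$ is thus
a global minimum.

Consider the curve $s=(1-r^2)/h(r)$, $0<r<1$. On it $U=v(r)$, and
\[
\begin{array}{llll}
\sigma=(1-r^4)^{-1},&\sigma'=-r^2(1-r^2)^{-2},&G_1=v(r)N(r)^\nu
&\text{in case (i)},\\
\sigma=(1-r^2)^{-1},&\sigma'=-r(1-r)^{-2},&G_2=\Phi(r)&\text{in case (ii)}.
\end{array}
\]
At $r=z$ the derivative along the curve vanishes, by Eq.~\eqref{nu} in case (i)
and by $\Phi'(z_*)=0$ in case (ii). At the same point
\begin{align*}
\partial_s\log G_1&=h\left[\frac{\lambda}{2(1-\ep z^2)}
-\frac{\nu\kappa z^2}{(1-z^2)(1+\ep z^2)}\right]=0,\\
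\partial_sG_2&=h\left[\frac{\lambda(Y+v)}{2z}-\frac{\kappa zv}{(1-z)^2}\right]
=\frac{h\kappa(1-\ep z^2)}{(1-z)^2}(\nu-1)=0 .
\end{align*}
Here we used $\lambda=1+\ep z^2$ and, in the second line,
$Y+v=(1+z)(1+\ep z^2)/[z(1-z)]$ and $z=z_*$. The point is critical, so
$G_1\ge v(z)N(z)^\nu=v(z)^{1-\nu}M(z)^\nu$ and $G_2\ge\Phi_*$.
\end{proof}

\section{Results and discussion}

We begin with the single impurity, for which escape can be characterized with
optimal constants.

\begin{theorem}\label{tesc}
For S with $K\ge2$ and an arbitrary initial state in $\ell^2$, each of the
following conditions implies escape:
\begin{enumerate}
\item[(a)] $\displaystyle gm<M_*=\min_{0<z<1}\frac{1-z^4/K^2}{z(1-z^2)}$;
\item[(b)] $gW<\Phi_*$;
\item[(c)] $gm\le M(z)$ and $\limsup_{t\to\infty}g|C_0(t)|^2<v(z)$ for some
$z\in(z_*,1)$.
\end{enumerate}
None of the three strict inequalities can be relaxed to allow equality. In
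particular, all normalized states escape if and only if $\chi<\chi_{\rm st}$.
\end{theorem}

\begin{proof}
The part of $\psi$ orthogonal to the shell-symmetric states vanishes at the site
$0$ and evolves freely. Removing it does not increase $m$ or $W$, because
$2+H\ge0$. We may therefore use Eq.~\eqref{chain}. In cases (a) and (b) take
$z=z_*$, and in all cases take $\lambda=1+\ep z^2$.

Replacing $\phi$ by $\tp$ leaves $\phi_0$ unchanged and does not increase $m$. It
increases $W$ by at most $O(1-\rho)$, uniformly in time, since
\begin{equation}\label{trunc}
|\tp_n+\tp_{n+1}|\le|\phi_n+\phi_{n+1}|+(1-\rho)|\phi_{n+1}| .
\end{equation}
Replacing $g$ by $g'>g$ increases $W$ by at most $(g'-g)m^2/2$. The hypotheses
are strict. We can thus fix $g'>g$ such that, for all $\rho$ near $1$ and all
large $t$, the pair $(\tp,g')$ violates conclusion (i) of Lemma~\ref{lkey} in
cases (a) and (c), and conclusion (ii) in case (b). Hence
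$g'|\tp_0|^2\re(\overline{\tp_0}\tp_1)\le L(\tp)$. Together with
$L(\tp)\ge(\lambda/2-\ep)|\tp_1|^2$, Eq.~\eqref{vir} gives
\[
\dot I\ge\left[1-\frac{g}{\rho g'}
-\frac{\ep(\rho^{-2}-1)}{\lambda/2-\ep}\right]L(\tp).
\]
Fix $\rho$ so close to $1$ that the bracket is positive. Then
$\dot I\ge c|\phi_0|^2$ for large $t$, with $c>0$. As $I$ is bounded, $\phi_0$ is
square integrable in time, and so is the source $g|\phi_0|^2\phi_0$. By Duhamel's
formula and Eq.~\eqref{kato}, $e^{itH}\psi(t)$ converges.

Finally, $\Psi_{z_*}$ gives equality in (a) and (b), and $\Psi_z$ gives equality
in (c). These states do not escape.
\end{proof}

We now release the particle from the impurity. The upper bound below uses an
energy barrier which $P(t)$ cannot cross. This idea is the one used by Shi and
Wong \cite{SW}; here it is combined with a sharper estimate of the hopping
energy.

\begin{theorem}\label{tS}
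For S and every $K\ge2$,
\[
\gamma\sqrt K<\big(\sqrt{4+2\Phi_*}-2\big)\sqrt K\le\chi_-\le\chi_+
\le\tfrac32\sqrt{6K+2}.
\]
Above the upper bound, $P(t)>\frac13$ at all times. For every $\chi$, either the
particle escapes or $\limsup_{t\to\infty}P(t)>\frac16$.
\end{theorem}

\begin{proof}
Since $W=2+g/2$, condition (b) reads $g<\sqrt{4+2\Phi_*}-2$. By Eq.~\eqref{stat},
\[
\Phi(z)=\Phi(z)\big|_{\ep=0}+\ep-\ep^2\,\frac{z^2(3+z)}{2(1-z)} .
\]
At $z_*$ the last fraction is less than $29/16$, because $z_*^2<\frac38$ and
$z_*<\frac58$. Hence $\Phi_*$ exceeds its value \eqref{gamma} at $\ep=0$, which
proves the lower bounds.

Each bond joins a site $x\ne0$ to its parent. The site $0$ is a parent $K+1$
times, and every other site is a parent $K$ times. The Schwarz inequality gives
\begin{equation}\label{hop}
\langle\psi,H\psi\rangle\le2\sqrt{(1-P)(1+\ep P)} .
\end{equation}
By the conservation laws the left side equals $g(1-P^2)/2$. Therefore
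\begin{equation}\label{barrier}
g^2(1-P)(1+P)^2\le16(1+\ep P).
\end{equation}
This excludes $P=\frac13$ if $g^2>(27+9\ep)/2$, that is, if
$\chi>\frac32\sqrt{6K+2}$. As $P$ is continuous and $P(0)=1$, it stays above
$\frac13$.

In particular the last claim holds for $g>4$. For $g\le4$ we apply condition (c)
with $z^2=10/13$. There $M\ge\frac{48}{13}\sqrt{1.3}>4$ and
$v\ge\frac8{13}\sqrt{1.3}>\frac23$, so $\limsup P\le\frac16$ implies escape.
\end{proof}

For $K=2$ the theorem places the transition between $4.01$ and $5.62$; the value
reported in Ref.~\cite{GL} is $4.77$. Since $M_*\le\frac32\sqrt3$, it also gives
\[
\chi_->1.09\,\chi_{\rm st}\qquad\text{for all }K\ge2 .
\]
Thus the dynamical threshold lies strictly above the stationary one, as observed
in Ref.~\cite{BM}.

We next determine the final state on the trapped side. In contrast to
Refs.~\cite{Kopylova,MY}, the hypothesis is an explicit bound on the occupation
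of the impurity, and the radiation need not be small. The use of the chain with
the central site removed as the comparison problem follows Maeda and Yoneda
\cite{MY}.

\begin{theorem}\label{trel}
Suppose that an $\ell^2$ solution of S satisfies
$\liminf_{t\to\infty}g|C_0(t)|^2>3+\ep$. Then there are
$z_\infty\in(0,\frac13)$, a real function $\theta$ and $\psi_+\in\ell^2$ such
that
\[
\|\psi(t)-e^{i\theta(t)}\Psi_{z_\infty}-e^{-itH}\psi_+\|\to0 .
\]
For a particle released from the impurity, this holds whenever
$g\ge(13+4\ep)/3$, and so whenever $\chi\ge5\sqrt K$. In that case $P(t)$
converges, and uniformly in $K$,
\[
\lim_{t\to\infty}P(t)=1-\frac{2(K+1)}{\chi^2}
+O\Big(\frac{K^{3/2}}{\chi^3}\Big).
\]
\end{theorem}

\begin{proof}
As before we may assume shell symmetry. For $t\ge t_0$, with $t_0$ large, define
$z(t)$ by $v(z)=g|\phi_0|^2$. Then $z(t)\le z_1$ for some $z_1<\frac13$ with
$v(z_1)>3+\ep$. The last inequality is equivalent to
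\[
\Gamma=\kappa\sum_{n\ge1}(2n-1)z_1^n=\frac{\kappa z_1(1+z_1)}{(1-z_1)^2}<1 .
\]
Put $\xi_n=\phi_n-z^n\phi_0$, so that $\xi_0=0$, and put $w=\xi_1/\phi_0$. The
equation at the impurity becomes $i\dot\phi_0=(z+1/z)\phi_0+\kappa\xi_1$. Hence
$\frac d{dt}\log|\phi_0|^2=2\kappa\im w$, and
\[
\dot z/z=-2\kappa\mu\im w,\qquad \mu=\frac{1-\ep z^2}{1+\ep z^2}\in(0,1].
\]
The remaining equations become
\[
i\dot\xi=H_0\xi+B,\qquad
B_n=-\kappa z^n\phi_0\,[\re w+i(1-2n\mu)\im w].
\]
Thus $|B_n|\le\kappa(2n-1)z_1^n|\xi_1|$. By Duhamel's formula, Eq.~\eqref{kato}
and the contraction property stated after Eq.~\eqref{bessel},
\[
\|\xi_1\|_{L^2(t_0,T)}\le\sqrt2\,\|\xi(t_0)\|+\Gamma\|\xi_1\|_{L^2(t_0,T)} .
\]
So $\xi_1\in L^2(t_0,\infty)$. By Eq.~\eqref{kato} again,
$\xi_+=\lim e^{itH_0}\xi(t)$ exists, and
\begin{equation}\label{xi}
\|\xi_+-e^{it_0H_0}\xi(t_0)\|\le\frac{2\kappa\|\xi(t_0)\|}{1-\Gamma}
\sum_{n\ge1}\sqrt n\,(2n-1)z_1^n .
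\end{equation}
In particular each $\xi_n(t)$ tends to zero. The cross term between $\xi$ and
$z^n\phi_0$ in the norm therefore vanishes in the limit, and
\begin{equation}\label{split}
m=M(z(t))/g+\kappa\|\xi_+\|^2+o(1).
\end{equation}
On $(0,\frac13]$ the function $M$ decreases strictly from $+\infty$, so $z(t)$
converges to some $z_\infty>0$. The sequence $\eta=e^{-itH_0}\xi_+$, extended by
$\eta_0=0$, solves the linear equation on the tree with the source
$-\kappa\eta_1e_0$. This source is square integrable in time. By
Eq.~\eqref{kato}, $\eta$ approaches a free solution on the tree, which proves the
first claim.

Now let the particle start on the impurity. Put $g_1=(13+4\ep)/3$ and
$p_1=(3+\ep)/g_1<1$. Then
\[
g_1^2(1-p_1)(1+p_1)^2-16(1+\ep p_1)
=\frac{64-156\ep+72\ep^2+49\ep^3}{27g_1}>0,
\]
since the first three terms of the numerator sum to at least $4$ for
$\ep\le\frac12$. For $g\ge g_1$, Eq.~\eqref{barrier} thus excludes a neighborhood
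of $p_1$, and $\inf_tgP>3+\ep$.

For large $g$, Eq.~\eqref{barrier} gives $P=1-O(g^{-2})$, so
$z(t)=g^{-1}+O(g^{-3})$ at all times. We take $t_0=0$, where $\xi_n=-z^n$. Then
Eq.~\eqref{xi} gives $\|\xi_+\|^2=g^{-2}+O(g^{-3})$. Inserting this and
$M/g=PN=P[1+\kappa z^2+O(z^4)]$ in Eq.~\eqref{split}, we obtain
$\lim P=1-2\kappa g^{-2}+O(g^{-3})$.
\end{proof}

We turn to the other two systems. For both we apply Lemma~\ref{lkey}(ii) with its
parameter $\ep$ set to zero, so that $\lambda=1$. Write $Q=Q_1$ and
\[
W^0_g(\phi)=|\phi_0|^2+\sum_{n\ge0}|\phi_n+\phi_{n+1}|^2+\frac g2|\phi_0|^4 .
\]
Suppose that $\sum_n|\phi_n|^2\le1$ and $W_g^0(\phi)\le2+g/2+\delta$, where
$\delta>0$ and $g<g'=\gamma-\delta$. Then
\[
g'W^0_{g'}(\phi)\le g'(2+g'/2+\delta)\le\gamma(2+\gamma/2)-2\delta .
\]
By Eqs.~\eqref{gamma} and \eqref{trunc}, the lemma gives
\begin{equation}\label{half}
g|\phi_0|^2\re(\bar\phi_0\phi_1)\le\frac g{\rho g'}\,Q(\tp)
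\end{equation}
for all $\rho$ near $1$, uniformly in such $\phi$. We also note that
$2Q(\tp)\ge|\tp_0|^2+|\tp_1|^2$.

\begin{theorem}\label{tD}
For D and every $K\ge2$,
\[
\gamma\sqrt K-4<(\gamma\sqrt K-1)(1-K^{-1/2})\le\chi_-\le\chi_+
\le\tfrac32\sqrt{6K+2}.
\]
Above the upper bound, $P(t)>\frac13$ at all times.
\end{theorem}

\begin{proof}
Here $W=W_g^0(\phi)+W_g^0(\phi')+2\sqrt\ep\re(\bar\phi_0\phi_0')$. Hence
Eq.~\eqref{half} applies to both branches with $\delta=\sqrt\ep$. Adding their
identities \eqref{vir}, we find
\[
\frac d{dt}(I+I')\ge\Big[1-\frac{\sqrt\ep}\rho-\frac g{\rho g'}\Big]
\big[Q(\tp)+Q(\tp')\big].
\]
If $g<(\gamma-\sqrt\ep)(1-\sqrt\ep)$, the first bracket is positive for $\rho$
near $1$. Then $\int_0^\infty P\,dt<\infty$ and $\langle P\rangle=0$.

For the upper bound put $y=|\phi_0\phi_0'|$. The conservation laws and the
Schwarz inequality give
\[
\tfrac12g(1-P^2)+gy^2=\langle\psi,H\psi\rangle\le2\sqrt{1-P}+2\sqrt\ep\,y .
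\]
Since $2\sqrt\ep\,y-gy^2\le\ep/g$, the value $P=\frac13$ requires
$g-9\ep/(4g)\le\sqrt{27/2}$. This fails when $g^2>(27+9\ep)/2$.
\end{proof}

In Ref.~\cite{GL} only the initially occupied site of the dimer is monitored.
This gives the same $\chi_\pm$. Indeed, suppose that the mean of $|\phi_0|^2$
over $[0,T]$ tends to zero along a sequence $T\to\infty$. The same holds for
$|\phi_1|^2$, by the contraction property. It holds for $|\dot\phi_0|^2$ by an
integration by parts, since $\dot\phi_0$ and $\ddot\phi_0$ are bounded. By
Eq.~\eqref{chain} at $n=0$, it then holds for $|\phi_0'|^2$.

\begin{theorem}\label{tF}
For F and every $K\ge2$,
\[
\gamma\sqrt K-7\le\chi_-\le\chi_+\le\frac{2K+2}{2K+1}\cdot\frac32\sqrt{6K+2}.
\]
Above the upper bound, $P(t)>\frac13$ at all times.
\end{theorem}

\begin{proof}
Put $x=\sqrt\ep$ and let $0<g\le\gamma-7x$, which forces $K\ge7$. Since
$W\ge W_g^0(\phi)-\ep$, Eq.~\eqref{half} applies with $\delta=\ep$. To control
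the other nonlinear sites, extend $\tp$ by zero to negative indices. Then
\[
2\big(|\tp_n|^2+|\tp_{n+1}|^2\big)
\le\sum_{k\ge-2}\big||\tp_{k+2}|^2-|\tp_k|^2\big|\le2\sqrt{2Q(\tp)} ,
\]
and hence $|\tp_n|^3|\tp_{n\pm1}|\le Q(\tp)$. As $b_n\le n+1$, Eq.~\eqref{vir}
gives
\[
\dot I\ge\Big[1-\frac g{\rho g'}-\frac{2\ep}{\rho^2}
-g\sum_{n\ge1}\frac{(2n+1)\ep^n}{\rho^{4n+1}}\Big]Q(\tp).
\]
At $\rho=1$ the sum is $\ep(3-\ep)/(1-\ep)^2\le4\ep$. Moreover $x<0.38$,
$1-g/g'\ge x(7-x)/3>2.2x$ and $4gx\le\gamma^2/7<1.3$. At $\rho=1$ the bracket
therefore exceeds $x(2.2-0.76-1.3)>0$, and it stays positive for $\rho$ near $1$.
Thus $\int_0^\infty P\,dt<\infty$.

Every shell with $n\ge1$ has at least $Z$ sites, so the sum of $|\psi|^4$ over
all sites other than $0$ is at most $(1-P)^2/Z$. At $P=\frac13$ this gives
$\langle\psi,H\psi\rangle\ge\frac49g\,[1-1/(2Z)]$. Above the stated upper bound
this contradicts Eq.~\eqref{hop}.
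\end{proof}

The last argument also applies to the infinite nonlinear chain, $K=1$. It gives
trapping for $\chi>4\sqrt2$, to be compared with the value $9$ in Ref.~\cite{SW}.

Theorems~\ref{tS}, \ref{tD} and \ref{tF} show that in all three systems
\begin{equation}\label{law}
2.836<\liminf_{K\to\infty}\frac{\chi_-}{\sqrt K}
\le\limsup_{K\to\infty}\frac{\chi_+}{\sqrt K}<3.675,\qquad
\lim_{K\to\infty}\frac{\log\chi_\pm}{\log K}=\frac12 .
\end{equation}
The three fits of Ref.~\cite{GL} have exponents below $1/2$, so each violates our
lower bound at large $K$. They are effective laws for a finite range of
connectivities.

Finally we show that the sharp transition seen numerically is a discontinuity.

\begin{theorem}\label{tjump}
There is an absolute constant $c_0>0$ such that, for S, D and F, for all $K\ge2$
and all $\chi$, either the particle escapes or $\langle P\rangle\ge c_0$. The set
of $\chi\ge0$ for which it escapes is open in $[0,\infty)$. In particular
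$\chi_->0$, and $\langle P\rangle$ jumps from $0$ to at least $c_0$ at $\chi_-$.
\end{theorem}

\begin{proof}
For $g\ge5$ the preceding theorems give $P>\frac13$. Let $g\le5$. Below, $C$
denotes absolute constants.

We first bound the linear propagator $G_{nl}(t)$ of Eq.~\eqref{chain}. Sharper
decay rates are known \cite{JE,AS}, but we need uniformity in $K$. For S and F
put $j(\zeta)=1-\ep\zeta^2$. For D the combinations $\phi\pm\phi'$ decouple in
the linear problem, and we put $j(\zeta)=1\mp\sqrt\ep\,\zeta$. Substitution shows
that the Green's function is
\[
\frac{c_l\,\zeta}{j(\zeta)}\cdot
\frac{j(\zeta)\zeta^{|n-l|}-j(1/\zeta)\zeta^{n+l+2}}{1-\zeta^2}
=\sum_{k\ge1}r_k\zeta^k ,
\]
where the factor $c_l$ equals $1/\kappa$ for $l=0$ in S and F, and $1$ otherwise.
The second fraction is a polynomial of degree at most $n+l$ with coefficients
bounded by $4$. The $k$th Taylor coefficient of $1/j$ is at most $2^{-k/2}$ in
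modulus. Hence $\sum_kk|r_k|\le C(n+l+1)^2$. We invert the series term by term
with Eq.~\eqref{bessel}. Landau's bound \cite{Landau}, $|J_k(y)|\le y^{-1/3}$ for
$k,y>0$, then gives
\[
|G_{nl}(t)|\le C(n+1)^2(l+1)^2(1+t)^{-4/3}.
\]

Let $X(t)=\sup_{n\ge0}(n+1)^{-2}|\phi_n(t)|\le1$, the supremum being taken over
both branches for D. Since $|V_l\phi_l|\le5\cdot2^{-l}(l+1)^6X^3$, Duhamel's
formula gives
\begin{equation}\label{volt}
X(t)\le q(t)+\int_0^tq(t-t')X(t')^3dt',\qquad q(t)=C(1+t)^{-4/3}.
\end{equation}
Choose $\delta>0$ and $T_0$ with $\delta^2\|q\|_1\le\frac14$ and
$q(T_0)+\int_{T_0}^\infty q\le\delta/4$.

Suppose that $X\le\delta$ on some interval $[t_0,t_0+T_0]$. If $t\ge t_0+T_0$ and
$X\le\delta$ on $[t_0,t]$, then Eq.~\eqref{volt} gives $X(t)\le\delta/2$. By
continuity, $X\le\delta$ for all $t\ge t_0$. Integrating Eq.~\eqref{volt}, we
obtain
\[
\int_0^TX\,dt\le(1+t_0)\|q\|_1+\frac14\int_0^TX\,dt .
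\]
So $X$ is integrable. The nonlinear term has norm at most $CX^3$, and the
particle escapes.

If the particle does not escape, every interval of length $T_0$ therefore
contains a time with $X>\delta$. We claim that $X(t)\ge\delta$ implies
$\int_t^{t+1}P\ge c$ for an absolute $c>0$. Otherwise there is a sequence of
solutions of one of the three systems, shifted in time, with $X(0)\ge\delta$ and
$\int_0^1P\to0$. All amplitudes and their derivatives are uniformly bounded.
Along a subsequence, $\ep$ and $g$ converge and each amplitude converges
uniformly on $[0,1]$. The limit solves Eq.~\eqref{chain} with $\phi_0\equiv0$
(and $\phi_0'\equiv0$). The equations for $n=0,1,2,\ldots$ show in turn that all
its amplitudes vanish. This is impossible, because $X(0)\ge\delta$ requires an
amplitude of modulus at least $\delta$ at one of the finitely many sites with
$(n+1)^2\le1/\delta$. The claim follows, and $\langle P\rangle\ge c/(T_0+1)$.

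If the particle escapes, then $g<5$ and $X(t)\to0$. So $X<\delta$ on some closed
interval of length $T_0$. By continuous dependence on $g$, this persists for
nearby $g$, and the set of escaping values is open. This set contains $0$, and
its complement contains the infimum $\chi_-$.
\end{proof}

\section{Summary}

For a single nonlinear impurity in a Cayley tree, every state disperses if its
norm, or its energy measured from the band edge, is below that of the smallest
stationary localized state. Both thresholds are exact. For a particle released
from the impurity, the dynamical threshold exceeds the stationary one by more
than nine percent at every connectivity. For $\chi\ge5\sqrt K$ the particle
relaxes to one stationary state plus radiation. For the single impurity, the
dimer and the fully nonlinear tree, the critical nonlinearity grows as $K^{1/2}$
and the onset of trapping is discontinuous.

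We have not shown that $\chi_-=\chi_+$, nor found the exact prefactor within the
window \eqref{law}. The constant $c_0$ is not explicit. The final state just
above the transition also remains open.

\begin{thebibliography}{99}
\bibitem{KC} V. M. Kenkre and D. K. Campbell, Phys. Rev. B {\bf 34}, 4959 (1986).
\bibitem{DKR} D. H. Dunlap, V. M. Kenkre and P. Reineker, Phys. Rev. B {\bf 47},
14842 (1993).
\bibitem{Naether} U. Naether {\em et al.}, {\em Self-trapping transition in
nonlinear cubic lattices}, arXiv:1212.2936.
\bibitem{Yue} H. Yue {\em et al.}, {\em Self trapping transition for a nonlinear
impurity within a linear chain}, arXiv:1305.3305.
\bibitem{BM} C. A. Bustamante and M. I. Molina, {\em Universal selftrapping in
nonlinear tight-binding lattices}, arXiv:cond-mat/9910279.
\bibitem{SW} Y. Shi and T. G. Wong, {\em Self-trapping bounds for continuous-time
nonlinear quantum walks on path and cycle graphs}, arXiv:2605.20464.
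\bibitem{JE} A. Jamal Eddine, {\em Schr\"odinger equation on homogeneous trees},
arXiv:1206.0835.
\bibitem{AS} K. Ammari and M. Sabri, {\em Dispersion for Schr\"odinger operators
on regular trees}, arXiv:2009.03153.
\bibitem{Weinstein} M. I. Weinstein, {\em Excitation thresholds for nonlinear
localized modes on lattices}, arXiv:patt-sol/9903001.
\bibitem{Hennig} D. Hennig, {\em Nonlinear discrete Schr\"odinger equations with
a point defect}, arXiv:2412.10142.
\bibitem{AFH} R. Adami, R. Fukuizumi and J. Holmer, Trans. Amer. Math. Soc.
{\bf 374}, 35 (2021).
\bibitem{Ardila} A. H. Ardila, {\em Blow-up and scattering for the 1D NLS with
point nonlinearity above the mass-energy threshold}, arXiv:2106.09139.
\bibitem{Kopylova} E. Kopylova, {\em On asymptotic stability of solitary waves in
discrete Schr\"odinger equation coupled to nonlinear oscillator},
arXiv:0805.3403.
\bibitem{MY} M. Maeda and M. Yoneda, {\em Asymptotic stability of soliton for
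discrete nonlinear Schr\"odinger equation on one-dimensional lattice},
arXiv:2112.00998.
\bibitem{GK} B. C. Gupta and K. Kundu, {\em A study of the formation of
stationary localized states due to nonlinear impurities using the discrete
nonlinear Schr\"odinger equation}, arXiv:cond-mat/9606125.
\bibitem{KG} K. Kundu and B. C. Gupta, {\em The role of power law nonlinearity in
the discrete nonlinear Schr\"odinger equation on the formation of stationary
localized states in the Cayley tree}, arXiv:cond-mat/9705150.
\bibitem{GL} B. C. Gupta and S. B. Lee, {\em Self-trapping transition for
nonlinear impurities embedded in a Cayley tree}, arXiv:cond-mat/0105422.
\bibitem{Kato} T. Kato, Math. Ann. {\bf 162}, 258 (1966).
\bibitem{DM} B. Dodson and J. Murphy, Proc. Amer. Math. Soc. {\bf 145}, 4859
(2017).
\bibitem{Landau} L. J. Landau, J. London Math. Soc. {\bf 61}, 197 (2000).
\end{thebibliography}

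\end{document}
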